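\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\ka}{\varkappa}
\newcommand{\der}{\partial}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\BPsi}{\mathbf{\Psi}}
\newcommand{\BPhi}{\mathbf{\Phi}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}

\title{\Large\bf Schr\"odinger wave functional in quantum Yang-Mills theory from precanonical propagators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The functional Schr\"odinger representation of pure Yang-Mills theory is constructed from exact solutions of the precanonical Schr\"odinger equation. The construction works in real time, in any dimension and for any compact connected gauge group, and it avoids the symbolic substitution $\gamma_0\ka\mapsto\delta(\mathbf 0)$ used so far. The antisymmetry constraint forces a product of precanonical propagators, restricted to a field configuration, to be the Yang-Mills phase $e^{\ri S}$. The sum of these products over lattice histories obeys the Gauss law exactly. It converges to the solution of the canonical Schr\"odinger equation, with an error of first order in the time step. We also prove that the equal-time product formula proposed earlier cannot hold in two or more spatial dimensions. On a lattice it gives no nonzero solution of the canonical equations, and its overlap with the vacuum is exponentially small in the cross-sectional area of the system.
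\end{abstract}

\section{Introduction}

A state of the canonically quantized Yang-Mills (YM) field in the temporal gauge is a wave functional $\BPsi([A_i(\bx)],t)$ \cite{hatfield}. It evolves according to
\begin{equation}\label{fse}
\ri\der_t\BPsi=\int\! d\bx\,\Big(-\frac12\frac{\delta}{\delta A_i(\bx)}\cdot\frac{\delta}{\delta A_i(\bx)}+\frac14F_{ij}\cdot F_{ij}\Big)\BPsi
\end{equation}
and is subject to the Gauss law
\begin{equation}\label{gauss}
D_i\frac{\delta\BPsi}{\delta A_i(\bx)}=0 .
\end{equation}
Here $\hbar=1$, space-time has dimension $n=d+1$ and signature $+-\dots-$, and $F_{\mu\nu}=\der_\mu A_\nu-\der_\nu A_\mu+g[A_\mu,A_\nu]$. The gauge group $G$ is a compact connected group of unitary matrices of dimension $N\ge1$. Its Lie algebra $\fg$ carries the product $X\cdot Y=-\Tr XY$.

Kanatchikov's precanonical quantization \cite{K04,K15} uses instead a Clifford-valued function $\Psi(A_\mu,x^\mu)$ of finitely many variables. Its Schr\"odinger equation can be written as
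\begin{equation}\label{pse}
\ri\gamma^\nu\Big(\der_\nu+\frac g2[A_\mu,A_\nu]\cdot\frac{\der}{\der A_\mu}\Big)\Psi=\frac\ka2\,\Box_A\Psi,\qquad
\Box_A=\eta_{\mu\nu}\frac{\der}{\der A_\mu}\cdot\frac{\der}{\der A_\nu},
\end{equation}
where $1/\ka$ has the dimension of a spatial volume. The antisymmetry of $F_{\mu\nu}$ gives the constraint
\begin{equation}\label{con}
\gamma^\mu\frac{\der}{\der A_\nu}+\gamma^\nu\frac{\der}{\der A_\mu}\approx0 .
\end{equation}

It was argued in \cite{K18} that (\ref{fse}) and (\ref{gauss}) follow from (\ref{pse}) and (\ref{con}) as $\ka\to\infty$, with
\begin{equation}\label{old}
\BPsi\sim\Tr\prod_\bx(1+\beta)\,\Phi(A_i(\bx),\bx,t),\qquad\beta=\gamma^0 .
\end{equation}
That argument is formal. It replaces the matrix $\beta\ka$ by $\delta(\mathbf 0)$, and it leaves the definition of the continuous product open. The same limit appears in the work on scalar fields in flat \cite{K14,K16} and curved \cite{Kcurved} space-time, and it is still invoked in recent applications \cite{KK26}. We know of no version of it with an error estimate.

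In this paper we prove a precise form of the correspondence. The factors in our product are exact solutions of the unmodified equation (\ref{pse}), and $\ka$ remains a number, the inverse volume of a lattice cell. Theorem~1 shows that the constraint forces the product to be the YM phase, with the correct magnetic term. Theorem~2 obtains from it the lattice forms of (\ref{fse}) and (\ref{gauss}) for every initial state, with a rate of convergence. Theorem~3 shows that (\ref{old}) cannot do this, whatever its factors are.

From \cite{K18} we take the idea of restricting precanonical wave functions to a field configuration and multiplying their values. What we change is the rule of composition. Formula (\ref{old}) multiplies one-point amplitudes at a single time. We multiply transition amplitudes over space-time and sum over the intermediate configurations, following Feynman \cite{feynman}. This rule is an assumption about how the two descriptions are related, and it replaces the ansatz of \cite{K18}.

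Several of our tools are standard. The lattice Hamiltonian is that of Kogut and Susskind \cite{KS}, and its derivation from a Euclidean lattice action is due to Creutz \cite{creutz}. Our temporal plaquette weight is that of Manton \cite{manton}. Real-time lattice actions and their convergence problems are discussed in \cite{KW,matsumoto}. Convergence of real-time slicing on compact manifolds is proved in \cite{fukushima}, and we claim no novelty for that step, although we include a short proof for our case. Theorem~3 uses the action of boundary gauge transformations on reduced density matrices, described in \cite{donnelly}. The entanglement of the lattice vacuum has been computed in strong and weak coupling expansions \cite{donnelly,radicevic}, whereas the bound proved here holds at every coupling.

\section{From precanonical propagators to the Schr\"odinger wave functional}

\paragraph{The constraint as a gauge freedom.}
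The constraint (\ref{con}) cannot be imposed as an equation on $\Psi$. For $\mu=\nu$ it would give $\der\Psi/\der A_\mu=0$, since $\gamma^\mu$ is invertible. We read it instead as the freedom to add it to (\ref{pse}) with arbitrary multipliers. This produces the family of equations
\begin{equation}\label{family}
\ri\gamma^\nu\Big(\der_\nu+v_{\nu\mu}(x,A)\cdot\frac{\der}{\der A_\mu}\Big)\Psi=\frac\ka2\Box_A\Psi,\qquad v_{\nu\mu}-v_{\mu\nu}=g[A_\mu,A_\nu],
\end{equation}
in which the symmetric part of $v$ is free.

The condition on $v$ says that a potential with value $A_\mu$ and first derivatives $\der_\nu A_\mu=v_{\nu\mu}$ has zero curvature at $x$. A gauge transformation preserves this property. It also acts on each fibre of $A$'s as an affine isometry, so it preserves $\Box_A$. It therefore maps the family (\ref{family}) to itself. In other words, \emph{gauge transformations change (\ref{pse}) only by multiples of the constraint}. We shall accordingly require that amplitudes built from (\ref{pse}) do not depend, apart from normalization, on the gauge in which it is used.

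Let $\cA$ be a field configuration and $x$ a space-time point. In a gauge with $\cA(x)=0$,
\begin{equation}\label{germ}
\cA_\mu(x+\xi)=\xi^\nu\big(\tfrac12F_{\nu\mu}+S_{\nu\mu}\big)+O(\xi^2),
\end{equation}
where $F=F(x)$ and $S$ is symmetric. The remaining gauge freedom consists of a common colour rotation and an arbitrary shift of $S$. Our requirement thus becomes independence of $S$.

\paragraph{Exact solutions.}
Let $u$ be a future-directed unit timelike vector and let $\sigma=\pm1$. For $s=u_\mu\xi^\mu>0$ define
\begin{equation}\label{prop}
\Psi_{u,\sigma}(A,\xi)=\frac{1+\sigma u_\mu\gamma^\mu}{2}\,(2\pi\ri\sigma\ka s)^{-Nd/2}\exp\frac{\ri\sigma|A|_u^2}{2\ka s},
\qquad |A|_u^2=|u^\mu A_\mu|^2-A_\mu\cdot A^\mu .
\end{equation}
\emph{These functions solve (\ref{pse}) for every $g$.} Indeed, the interaction term is proportional to $\gamma^\nu A^c_\nu J_c$, where $J_c=C^a{}_{bc}A^b_\mu\,\der/\der A^a_\mu$ and $C^a{}_{bc}$ are the structure constants. The operators $J_c$ generate simultaneous colour rotations of all the $A_\mu$, so they annihilate $|A|_u^2$.\footnote{For the same reason, the Euclidean De Donder-Weyl Hamiltonian of \cite{K17} equals $-\frac12\ka^2\Delta_A$ on colour-invariant functions. Its spectrum there is $[0,\infty)$, contrary to the discreteness asserted in that paper.} On the range of the projector in (\ref{prop}), $\ri\gamma^\nu\der_\nu$ acts as $\ri\sigma\der_s$. In the rest frame of $u$ the scalar factor $f$ depends only on $s$ and the $A_i$, so (\ref{pse}) becomes $\ri\sigma\der_sf=-\frac\ka2\sum_i\Delta_{A_i}f$. The factor $f$ is the fundamental solution of this equation.

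We call (\ref{prop}) the precanonical propagators. They give the amplitude for the components of the field orthogonal to $u$ to pass from $0$ to $A$ in proper time $s$.

\paragraph{Restriction to a field configuration.}
Take any finite family of displacements $s_ku_k$, with $s_k>0$, and signs $\sigma_k$. Restrict the corresponding propagators to the linear part of (\ref{germ}) and multiply their traces:
\begin{equation}\label{W}
\mathcal W(F,S)=\prod_k\Tr\Psi_{u_k,\sigma_k}\Big(A_\mu=s_ku_k^\nu\big(\tfrac12F_{\nu\mu}+S_{\nu\mu}\big),\ \xi=s_ku_k\Big),\qquad
w=\frac{\mathcal W(F,S)}{\mathcal W(0,S)} .
\end{equation}
The denominator normalizes $w$ to $1$ on flat configurations. It never vanishes. Put
\[
M^{\nu\rho}=\sum_k\sigma_ks_k\,u_k^\nu u_k^\rho .
\]

\begin{theorem}
The amplitude $w$ is independent of $S$ for all $F$ if and only if $M^{\nu\rho}=2\tau\eta^{\nu\rho}$ for some real $\tau$. In that case
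\begin{equation}\label{phase}
w(F)=\exp\Big(-\frac{\ri\tau}{4\ka}F_{\mu\nu}\cdot F^{\mu\nu}\Big).
\end{equation}
Every $\tau>0$ is attained, and only by families in which both signs $\sigma$ occur.
\end{theorem}

\begin{proof}
At the $k$-th argument in (\ref{W}) we have $u_k^\mu A_\mu=s_ku_k^\nu u_k^\mu S_{\nu\mu}$. This does not involve $F$, so it cancels from $w$, as do the prefactors. The terms $A_\mu\cdot A^\mu$ give
\begin{equation}\label{wgen}
w=\exp\Big\{-\frac{\ri}{2\ka}M^{\nu\rho}\eta^{\mu\lambda}\Big(\frac14F_{\nu\mu}\cdot F_{\rho\lambda}+F_{\nu\mu}\cdot S_{\rho\lambda}\Big)\Big\}.
\end{equation}
The second term vanishes for all $F$ and $S$ exactly when $Mf\eta^{-1}$ is antisymmetric for every real antisymmetric matrix $f$. This means $\eta^{-1}fM-Mf\eta^{-1}=0$, which is the invariance of $M$ under the Lorentz generator $\eta^{-1}f$. The only invariant symmetric tensors are the multiples of $\eta^{\nu\rho}$. Substitution in (\ref{wgen}) gives (\ref{phase}).

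For an example, take $u=e_0$ with $\sigma=+1$ and $s=(4d+2)\tau$, together with the $2d$ vectors $u=\sqrt2\,e_0\pm e_j$ with $\sigma=-1$ and $s=\tau$. Then $M^{00}=2\tau$, $M^{0j}=0$ and $M^{ij}=-2\tau\delta^{ij}$. Finally, if all signs agree then $M$ is semidefinite, whereas $\eta$ is not.
\end{proof}

The constraint therefore fixes the relative weight of the electric and magnetic terms. The choice $u=e_0$, $\sigma=+1$ alone, which corresponds to the projector $1+\beta$ in (\ref{old}), would give only the electric term.

From now on we use the family in the example. We divide space-time into cells of duration $\tau$ and spatial side $a$, and set
\begin{equation}\label{kappa}
\ka=a^{-d}.
\end{equation}
This is the lattice value of $\delta(\mathbf 0)$. It fixes the overall normalization of the action, since $\tau/\ka$ is now the volume of a cell.

The product over cells has a continuum limit that does not depend on any ordering. Let $\cA$ be smooth on a neighbourhood of a bounded space-time box. At a corner $x$ of each cell use the Fock-Schwinger gauge, in which
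\[
\cA^{(x)}_\mu(x+\xi)=\int_0^1 r\,\xi^\nu F_{\nu\mu}(x+r\xi)\,dr=\tfrac12\xi^\nu F_{\nu\mu}(x)+O(\xi^2).
\]
Replacing $\cA^{(x)}$ by its linear part changes the phase of each propagator by $O(\tau^2/\ka)$, and there are $O(\ka/\tau)$ cells. The exponents in (\ref{phase}) add up to a Riemann sum. Hence
\begin{equation}\label{prodint}
\prod_x\prod_k\frac{\Tr\Psi_{u_k,\sigma_k}\big(\cA^{(x)}(x+s_ku_k),\,s_ku_k\big)}{\Tr\Psi_{u_k,\sigma_k}(0,\,s_ku_k)}
=\exp\Big(-\frac\ri4\int F_{\mu\nu}\cdot F^{\mu\nu}\,d^nx+O(a+\tau)\Big).
\end{equation}

\paragraph{The wave functional.}
Equation (\ref{fse}) needs a regularization, and we use one that keeps (\ref{gauss}) exact. Space is a periodic lattice with $L^d$ sites, $L\ge3$. The link variables $U_i(\bx)\in G$ stand for $e^{gaA_i(\bx)}$, and all integrals over $G$ use normalized Haar measure. The plaquette variables are
\[
U_{\mu\nu}(x)=U_\mu(x)U_\nu(x+e_\mu)U_\mu(x+e_\nu)^{-1}U_\nu(x)^{-1}.
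\]
Put $q(U)=\Tr(U-1)^\dagger(U-1)$, so that $q(e^X)=|X|^2+O(|X|^4)$. The Hamiltonian in (\ref{fse}) becomes \cite{KS}
\begin{equation}\label{KS}
\BH=\BK+V,\qquad \BK=-\frac{g_0^2}{2a}\sum_\ell\Delta_\ell,\qquad V=\frac1{2g_0^2a}\sum_{\bx,\,i<j}q(U_{ij}(\bx)),
\end{equation}
where $g_0^2=g^2a^{3-d}$ and $\Delta_\ell$ is the Laplacian of $G$ on the link $\ell$. Gauge transformations act by
\[
(R_h\BPsi)(U)=\BPsi(U^h),\qquad U^h_i(\bx)=h(\bx)U_i(\bx)h(\bx+e_i)^{-1}.
\]
The Gauss law is $\Pi\BPsi=\BPsi$, with $\Pi=\int R_h\,dh$.

A history consists of configurations $U^{(0)},\dots,U^{(m)}$ at intervals $\tau$, joined by temporal links $U_0(x)$ that stand for $e^{g\tau A_0(x)}$. Its field strengths are
\[
F_{0i}=\frac{\log U_{0i}}{ga\tau},\qquad |F_{ij}|^2=\frac{q(U_{ij})}{g^2a^4}.
\]
By (\ref{phase}), the direction of $F_{ij}$ in $\fg$ does not matter. To make the logarithm unambiguous we fix a smooth cutoff $\zeta$ on $G$. It is a function of $|\log U|$ with values in $[0,1]$, equal to $1$ near the identity and supported inside a ball on which the logarithm is a diffeomorphism. We define
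\begin{equation}\label{new}
\BPsi_m(U^{(m)})=Z^{-mdL^d}\int\prod_{k=0}^{m-1}dU^{(k)}\ \prod_x\Big[w(F(x))\prod_i\zeta(U_{0i}(x))\Big]\,\BPsi_0(U^{(0)}).
\end{equation}
Here $x$ runs over the sites of the slices $0,\dots,m-1$, and $w$ is the product (\ref{W}) of restricted precanonical propagators. The normalization is
\[
Z=\int_G\zeta(h)\,e^{\ri|\log h|^2/2\epsilon}\,dh,\qquad\epsilon=g_0^2\tau/a .
\]
The integral in (\ref{new}) converges absolutely.

\begin{theorem}
Fix $G$, $g$, $\zeta$ and the spatial lattice. There is a constant $C$ such that, for all sufficiently small $\tau$, all $t=m\tau$ and all $\BPsi_0$ in the domain of $\BH$,
\begin{equation}\label{rate}
\big\|\BPsi_m-R_h\,e^{-\ri t\BH}\BPsi_0\big\|\le C\tau\,t\,e^{Ct}\,\|(1+\BH)\BPsi_0\| .
\end{equation}
Here $h(\bx)$ is the product of the temporal links at $\bx$, with earlier links to the left. If $\BPsi_m$ is also integrated over the temporal links, it satisfies the Gauss law exactly for every $m\ge1$, and (\ref{rate}) holds with $\Pi$ in place of $R_h$. In both cases the error tends to zero as $\tau\to0$ for every square-integrable $\BPsi_0$.
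\end{theorem}

\begin{proof}
By (\ref{phase}) and (\ref{kappa}), the product of $w$ over one slice is
\[
e^{-\ri\tau V(U)}\prod_{\bx,i}e^{\ri|\log U_{0i}(\bx)|^2/2\epsilon},\qquad U_{0i}(\bx)=(U')_i^{h_k}(\bx)\,U_i(\bx)^{-1}.
\]
Here $U$ and $U'$ are the configurations on slices $k$ and $k+1$, and $h_k$ denotes the temporal links between them. One step of (\ref{new}) is therefore the operator $R_{h_k}\mathbf Ce^{-\ri\tau V}$, where $\mathbf C$ is convolution on every link with $Z^{-1}\zeta(h)e^{\ri|\log h|^2/2\epsilon}$. This kernel is a class function, so $\mathbf C$ commutes with gauge transformations, as does $V$. Thus
\begin{equation}\label{steps}
\BPsi_m=R_h\,\mathbf T^m\BPsi_0,\qquad\mathbf T=\mathbf Ce^{-\ri\tau V}.
\end{equation}
Integration over the temporal links replaces $R_h$ by $\Pi$. It remains to compare $\mathbf T^m$ with $e^{-\ri t\BH}$.

On the matrix elements of an irreducible representation $\lambda$, the convolution on one link acts as a number $c_\lambda$. We compute it with Kirillov's character formula \cite{kirillov}. Let $\varrho$ be half the sum of the positive roots, and let $p_\lambda$ be the highest weight plus $\varrho$. Let $j$ be the invariant function on $\fg$ given on a Cartan subalgebra by
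\[
j(X)=\prod_{\alpha>0}\frac{\sin(\alpha(X)/2)}{\alpha(X)/2}.
\]
The formula states that $j(X)\Tr\lambda(e^X)/\dim\lambda$ is the average of $e^{\ri p\cdot X}$ over the adjoint orbit of $p_\lambda$. Moreover, Haar measure is proportional to $j(X)^2dX$, and $-\Delta$ has the eigenvalue $\omega_\lambda=|p_\lambda|^2-|\varrho|^2$.

Let $b(X)=\zeta(e^X)j(X)$ on the ball, extended by zero. This function is smooth, even, invariant and compactly supported, with $|b|\le1=b(0)$. It follows that $c_\lambda=I(p_\lambda)/I(\varrho)$, where
\[
I(p)=(2\pi\ri\epsilon)^{-N/2}\int_\fg e^{\ri|X|^2/2\epsilon+\ri p\cdot X}\,b(X)\,dX=e^{-\ri\epsilon|p|^2/2}\,\big(e^{\ri\epsilon\Delta/2}b\big)(-\epsilon p)
\]
and $\Delta$ is now the flat Laplacian on $\fg$. The Fourier transform of $b$ decays rapidly, so $e^{\ri\epsilon\Delta/2}b=b+\frac{\ri\epsilon}2\Delta b+O(\epsilon^2)$ uniformly on $\fg$. This gives $|I(p)|\le1+C\epsilon$ for all $p$. Since $b(Y)=1+O(|Y|^2)$ and $\Delta b$ is Lipschitz, it also gives
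\[
e^{\ri\epsilon|p|^2/2}I(p)=1+\tfrac{\ri\epsilon}2\Delta b(0)+O\big(\epsilon^2(1+|p|^2)\big).
\]
In particular $Z\ne0$ for small $\tau$, and uniformly in $\lambda$
\[
|c_\lambda|\le1+C\epsilon,\qquad|c_\lambda-e^{-\ri\epsilon\omega_\lambda/2}|\le C\epsilon^2(1+\omega_\lambda).
\]
Multiplying over the links and using the Peter-Weyl theorem, we find
\begin{equation}\label{Cest}
\|\mathbf C\|\le1+C\tau,\qquad\|(\mathbf C-e^{-\ri\tau\BK})\psi\|\le C\tau^2\|(1+\BK)\psi\| .
\end{equation}

Next, differentiating $e^{-\ri(\tau-s)\BH}e^{-\ri s\BK}e^{-\ri sV}\psi$ with respect to $s$ yields
\[
\big(e^{-\ri\tau\BK}e^{-\ri\tau V}-e^{-\ri\tau\BH}\big)\psi=\ri\int_0^\tau e^{-\ri(\tau-s)\BH}\,[V,e^{-\ri s\BK}]\,e^{-\ri sV}\psi\,ds .
\]
The operator $[\BK,V]$ is of first order with smooth coefficients, so the integrand has norm at most $Cs\|\psi\|_{H^1}$. The norms $\|(1+\BK)\psi\|$, $\|(1+\BH)\psi\|$ and $\|\psi\|_{H^2}$ are equivalent, and $e^{-\ri sV}$ is bounded on $H^1$ and $H^2$ uniformly for small $s$. Together with (\ref{Cest}) this gives
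\[
\|(\mathbf T-e^{-\ri\tau\BH})\psi\|\le C\tau^2\|(1+\BH)\psi\| .
\]
Now (\ref{rate}) follows from $\|\mathbf T\|\le1+C\tau$ and the identity
\[
\mathbf T^m-e^{-\ri m\tau\BH}=\sum_{k=0}^{m-1}\mathbf T^{m-1-k}\big(\mathbf T-e^{-\ri\tau\BH}\big)e^{-\ri k\tau\BH}.
\]
The last assertion follows by density, because $\|\mathbf T^m\|\le e^{Ct}$.
\end{proof}

For a fixed static $A_0$ we have $h=e^{gtA_0}$. The limit $R_he^{-\ri t\BH}\BPsi_0$ then obeys the lattice form of (\ref{fse}) with the extra term $\ri\int A_0\cdot D_i\,\delta/\delta A_i$. This is the final equation of \cite{K18}, with $A_0$ as the multiplier of the Gauss law.

\paragraph{The equal-time product.}
We now show that (\ref{old}) cannot replace (\ref{new}). Let $d\ge2$, and enumerate the sites in any order. On the lattice, (\ref{old}) has the form
\begin{equation}\label{mps}
\BPhi(U)=\Tr\big[B_1(U(\bx_1))\,B_2(U(\bx_2))\cdots B_{L^d}(U(\bx_{L^d}))\big].
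\end{equation}
Here $U(\bx)$ denotes the $d$ links that start at $\bx$, and the $B_k$ are $D\times D$ matrices, $D$ being the size of the Dirac matrices. We assume only that their entries are square-integrable, and we call (\ref{mps}) a \emph{product functional}. The additional phase factors considered in \cite{K18} equal $1$ in the temporal gauge.\footnote{In \cite{K16} the free scalar vacuum is obtained after replacing $m$ by $\sqrt{m^2-\nabla^2}$ inside the factors. Each factor then depends on the whole configuration and is no longer the restriction of a function of $(A,x)$. Such expressions are not covered by Theorem 3.}

A set $X$ of sites splits the Hilbert space as $\mathcal H_X\otimes\mathcal H_{X^c}$, each link being assigned to its initial site. The \emph{Schmidt space} of a state is the range of its reduced density matrix on $\mathcal H_X$, and its dimension is the \emph{rank across $X$}. A product functional has finite rank across every $X$. Its rank is at most $D^2$ if $X$ consists of consecutive sites of the enumeration.

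Let $\Omega$ be the normalized ground state of $\BH$, with energy $E_0$. By the Perron-Frobenius theorem \cite{RS} it is unique and strictly positive, and hence gauge invariant.

\begin{theorem}
Let $d\ge2$.
\begin{itemize}
\item[(a)] Let $\BPsi_0\neq0$ obey the Gauss law, and let $X$ be a nonempty proper set of sites. Then $e^{-\ri t\BH}\BPsi_0$ has infinite rank across $X$ for all but countably many $t$. Hence no nonzero finite sum of product functionals solves the canonical equations on a time interval.
\item[(b)] Let $G$ be semisimple, $g_0\le1$ and $L>D^8+1$. Every normalized product functional that obeys the Gauss law has
\[
\langle\BPhi,V\BPhi\rangle\ge c\,g_0^{-2}E_0\ge c\,g_0^{-2}\langle\Omega,V\Omega\rangle,
\]
where $c>0$ depends only on $d$, $G$ and $D$.
\item[(c)] Let $X$ have $\lfloor L^d/2\rfloor$ sites. Every normalized state $\BPhi$ of rank at most $R$ across $X$ satisfies
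\[
|\langle\BPhi,\Omega\rangle|^2\le C\,R\,e^{-cL^{d-1}},
\]
where $C,c>0$ depend only on $d$, $G$ and $g_0$. For a product functional one may take $R=D^2$.
\end{itemize}
\end{theorem}

Parts (b) and (c) concern the limit $\ka\to\infty$ in a fixed box, in which $L\to\infty$. If $g_0\to0$, the magnetic energy of a product functional exceeds that of the vacuum by a diverging factor. If $g_0$ is fixed, the overlap with the vacuum tends to zero.

\begin{proof}
Call $y\notin X$ an \emph{entry site} if $y-e_j\in X$ for some $j$. Let $T_y(h)$ multiply on the right by $h^{-1}$ all links that run from $X$ to $y$. These transformations act on $\mathcal H_X$ and commute with $\BK$, and those at different sites commute with each other. We use two facts.
\begin{itemize}
\item[(i)] The gauge transformation at $y$ is the tensor product of $T_y(h)$ with a unitary operator on $\mathcal H_{X^c}$. So $T_y(h)$ commutes with the reduced density matrix of a gauge-invariant state and preserves its Schmidt space.
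\item[(ii)] For $i\ne j$, exactly one link of the plaquette $U_{ji}(y-e_j)$ is moved by $T_y(h)$. So this plaquette variable is Haar distributed when $h$ is. Also, $T_y(h)$ with $h\ne1$ maps the configuration $U=1$, where $V=0$, to one where $V>0$.
\end{itemize}

\emph{Proof of (a).} Choose an entry site $y$ and a circle subgroup of $G$, and decompose functions by their charge under the corresponding $T_y$. Since $V$ is a polynomial in matrix entries, it is a finite sum $\sum_{|l|\le r}V_l$ of real-analytic functions of charge $l$, with $V_r\not\equiv0$. By (ii) and the reality of $V$, we have $r\ge1$. The configuration space is connected, so $V_r\neq0$ almost everywhere.

If $\BPsi(t)=e^{-\ri t\BH}\BPsi_0$ has finite rank, then by (i) it contains finitely many charges. Let $J_k$ be the set of times at which its highest charge is $k$. Suppose that $t_0\in J_k$ is an accumulation point of $J_k$. For smooth $\phi$ of charge $k+r$, the differentiable function $\langle\phi,\BPsi(t)\rangle$ vanishes on $J_k$, so its derivative vanishes at $t_0$. Since $\BK$ preserves charge,
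\[
0=\langle\BH\phi,\BPsi(t_0)\rangle=\langle\phi,V_r\BPsi^{(k)}(t_0)\rangle,
\]
where $\BPsi^{(k)}$ is the component of charge $k$. Hence $V_r\BPsi^{(k)}(t_0)=0$ and so $\BPsi^{(k)}(t_0)=0$, contradicting $t_0\in J_k$. Each $J_k$ therefore consists of isolated points, and $\bigcup_kJ_k$ is countable.

\emph{Proof of (b).} Let $X$ consist of $m=D^8+1$ consecutive sites. Either at least $\sqrt m$ lattice lines parallel to $e_1$ meet $X$, or one of them contains more than $\sqrt m$ sites of $X$. In the second case more than $\sqrt m$ lines parallel to $e_2$ meet $X$. Since $L>m$, each such line contains an entry site. So there are more than $D^4$ entry sites.

By (i), the direct sum of one copy of $\fg$ for each entry site acts on the Schmidt space. The image has dimension at most $D^4$. The kernel is a sum of simple ideals, so at most $D^4$ of the copies act nontrivially. Hence $\BPhi$ is invariant under some $T_y$. By (ii), some plaquette based in $X$ is then Haar distributed under $|\BPhi|^2dU$.

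There are $\lfloor L^d/m\rfloor$ disjoint sets $X$ of this kind, and they give distinct plaquettes. Therefore
\[
\langle\BPhi,V\BPhi\rangle\ge\lfloor L^d/m\rfloor\,\frac1{2g_0^2a}\int_Gq\,dh .
\]
On the other hand, take as a trial state a product over links of bump functions of width proportional to $g_0$ around the identity. In it $\langle-\Delta_\ell\rangle\le C/g_0^2$ and $q(U_{ij})\le Cg_0^2$, so $E_0\le CL^d/a$. This proves (b).

\emph{Proof of (c).} We set $a=1$. All constants below are independent of $L$ and $X$.

\emph{Step 1: many separated entry sites.} Apply the Efron-Stein inequality $\operatorname{Var}f\le\sum_j\mathbb E\operatorname{Var}_jf$ \cite{BLM} to the indicator function of $X$, with $\operatorname{Var}_j$ the variance along direction $j$. It shows that at least $4\mu(1-\mu)L^{d-1}\ge L^{d-1}/2$ lattice lines meet both $X$ and $X^c$, where $\mu=|X|/L^d$. Each of these lines contains an entry site, and each site lies on $d$ lines. We can therefore select
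\[
k\ge\frac{L^{d-1}}{2d\,5^d}
\]
entry sites at mutual distance at least $3$ in the maximum norm. From now on $y$ runs over these. Put $P_y=\int T_y(h)\,dh$, $P=\prod_yP_y$ and $\Theta=P\Omega>0$.

\emph{Step 2: reduction to $\|\Theta\|$.} The reduced density matrix of $\Omega$ has a strictly positive kernel. So its largest eigenvalue $\Lambda$ is simple and has a positive eigenfunction. By (i) this eigenfunction is invariant under every $T_y$, whence $\Lambda\le\|P\Omega\|^2$. Projecting $\Omega$ onto the Schmidt space of $\BPhi$, we obtain
\begin{equation}\label{overlap}
|\langle\BPhi,\Omega\rangle|^2\le R\Lambda\le R\,\|\Theta\|^2 .
\end{equation}

\emph{Step 3: a local bound.} Let $V_\ell$ be the sum of the terms of $V$ that contain a link $\ell$. Then $0\le V_\ell\le v$ for a constant $v$. With $\BH'=\BH-V_\ell$, the Feynman-Kac formula gives the pointwise inequalities
\[
e^{-v}e^{-\BH'}\Omega\le e^{-E_0}\Omega\le e^{-\BH'}\Omega .
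\]
The link $\ell$ is free in $\BH'$. As a function of $U_\ell$, therefore, $e^{-\BH'}\Omega$ is a positive function convolved with a fixed heat kernel on $G$. That kernel lies between two positive constants. Hence changing one link changes $\Omega$ by at most a constant factor. The same holds for its average $\Theta$.

Let $V_y$ be the sum of the terms of $V$ whose plaquettes have $y$ as a vertex, and put
\[
Q_y=V_y-P_yV_y,\qquad Q=\sum_yQ_y .
\]
The $Q_y$ depend on disjoint sets of links of bounded size. They satisfy $P_yQ_y=0$ and $|Q_y|\le\bar Q$ for a constant $\bar Q$, and $V-Q$ is invariant under all $T_y$. By (ii), $Q_y\not\equiv0$. Up to translation only finitely many functions $Q_y$ occur. Integrating first over the links of $Q_y$ and using the bound just proved, we get
\begin{equation}\label{nondeg}
\int Q_y^2\Theta^2\ge c_1\|\Theta\|^2,\qquad c_1>0 .
\end{equation}

\emph{Step 4: the energy of $\Theta$.} For $0<\theta\le1/(2\bar Q)$ let $f=\prod_y(1-\theta Q_y)^{1/2}$, so that $Pf^2=1$. The functions $\Theta^2$, $|\nabla\Theta|^2$ and $\Delta\Theta^2$ are invariant under all $T_y$, where $\nabla$ and $\Delta$ refer to all links. Hence $\|f\Theta\|=\|\Theta\|$, and
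\begin{align*}
\int|\nabla(f\Theta)|^2&=\int f^2|\nabla\Theta|^2-\frac12\int f^2\Delta\Theta^2+\int\Theta^2|\nabla f|^2\le\int|\nabla\Theta|^2+C\theta^2k\|\Theta\|^2,\\
\int Vf^2\Theta^2&=\int V\Theta^2-\theta\sum_y\int Q_y^2\Theta^2 .
\end{align*}
In the first line the middle term is zero, because it equals $-\frac12\int\Delta\Theta^2$. Now use $\langle f\Theta,(\BH-E_0)f\Theta\rangle\ge0$ and (\ref{nondeg}), and fix $\theta$ small enough. We obtain a constant $c_2>0$ with
\begin{equation}\label{lower}
\langle\Theta,(\BH-E_0)\Theta\rangle\ge2c_2k\|\Theta\|^2 .
\end{equation}

\emph{Step 5: conclusion.} The operator $\BH-Q$ commutes with $P$, and $PQP=0$. Therefore
\[
\langle\Theta,(\BH-E_0)\Theta\rangle=\langle\Theta,(\BH-Q-E_0)\Omega\rangle=-\int Q\,\Theta\,\Omega .
\]
Split the last integral into the regions $Q\ge-c_2k$ and $Q<-c_2k$. Since $\Theta\Omega>0$ and $\langle\Theta,\Omega\rangle=\|\Theta\|^2$, the first region contributes at most $c_2k\|\Theta\|^2$.

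On each orbit of $\prod_yT_y(h_y)$, with the $h_y$ independent and Haar distributed, $\Theta$ is constant and the $Q_y$ are independent with mean zero. By Hoeffding's inequality \cite{BLM}, the second region has probability at most $e^{-c_2^2k/2\bar Q^2}$ on each orbit. By the Cauchy-Schwarz inequality it contributes at most $k\bar Q\,e^{-c_2^2k/4\bar Q^2}\|\Theta\|$. Comparison with (\ref{lower}) gives
\[
\|\Theta\|\le\frac{\bar Q}{c_2}\,e^{-c_2^2k/4\bar Q^2}.
\]
Together with (\ref{overlap}) and Step 1, this proves (c).
\end{proof}

Symmetrizing (\ref{mps}) over all orderings does not help. The result is a finite sum, so (a) applies. It is also a symmetric multilinear function of the $B_k$, so it depends on the factors in $X$ only through their symmetric tensor product. Its rank is then at most $(L^d+1)^{D^2}$, and the bound in (c) still tends to zero.

\medskip
In summary:
\begin{itemize}
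\item the interaction term in (\ref{pse}) makes that equation gauge covariant modulo the constraint (\ref{con});
\item the constraint forces the product of restricted propagators to be the YM phase (\ref{phase});
\item the sum over spatial links yields the canonical evolution, and the sum over temporal links yields the Gauss law;
\item an equal-time product of one-point amplitudes does not yield them.
\end{itemize}

\section{Conclusion}

We have related the precanonical and canonical descriptions of pure YM theory by formula (\ref{new}). It expresses every solution of the regularized canonical equations as a limit of ordinary integrals of products of exact precanonical wave functions. The substitution $\beta\ka\mapsto\delta(\mathbf 0)$ is replaced by the numerical identity $\ka=a^{-d}$, and the symbolic product integral by the convergent product (\ref{prodint}). The formal matching of terms is replaced by the estimate (\ref{rate}).

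Theorem~3 explains why the earlier formula had to change. A trace of a product of Dirac matrices carries a bounded amount of entanglement across a cut in its ordering. By part (c), the entanglement entropy of the YM vacuum across any bisection grows at least like $L^{d-1}$, at every coupling. In (\ref{new}) this entanglement is supplied by the sum over histories.

Two limitations remain. First, the rule of composition is an assumption added to (\ref{pse}). Theorem~1 determines the amplitude among products of the propagators (\ref{prop}), but we have not classified all conceivable rules. Second, Theorem~2 holds at each finite $\ka$, with constants that depend on the lattice. It identifies the limit $\ka\to\infty$ of the quantum theory with the usual continuum limit of lattice gauge theory, whose existence we do not address. In this construction $\ka$ is the ultraviolet cutoff, and it has to be removed by renormalization.

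\end{document}
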